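# Exact stability bounds for the polar vortex in shell-shaped Bose-Einstein condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** The simplest rotating state of a hollow Bose-Einstein condensate has a vortex at one pole and an antivortex at the other. We prove bounds on the rotation speeds at which this state is a local minimum of the full Gross-Pitaevskii energy. On a sphere, in units of $\hbar/2MR^2$, the critical speed lies strictly between 1 and 2 at every repulsive coupling, and stability persists beyond 4. All three constants are optimal. A three-dimensional shell has a stability window for every coupling and every radial potential if the ratio of its radii is at most $\sqrt2$, and this ratio is also optimal. At strong coupling we obtain the critical speed for any thickness and, for a box-shaped profile, the leading correction due to vortex bending.

## I. Introduction

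Hollow Bose-Einstein condensates (BECs) have now been produced in orbit [1] and in two-species mixtures [2]; see Ref. [3] for a review. A closed film cannot carry net circulation, so its simplest rotating state is a vortex-antivortex pair at the poles. In a thick shell the pair becomes two segments of an axial vortex line. The rotation speed needed to hold this state in place is a basic property of the shell.

Padavić, Sun, Lannert, and Vishveshwara [4] estimated this speed using point vortices, Gross-Pitaevskii (GP) numerics, and a local density approximation (LDA). They reported $\tilde\Omega_c=1/2$ on a sphere, in units of $\hbar/2MR^2$, and a roughly linear increase with thickness. The value $1/2$ is repeated in Ref. [3]. The point-vortex energies of Refs. [5,6] give $\tilde\Omega_c=1$ instead, because their pair interaction is twice that of Ref. [4]. More recently, moving dipoles on the sphere were computed numerically [7], and the polar pair was found numerically to be linearly stable for repulsive interactions [8]. To our knowledge, no bound on the critical speed has been proved for the GP energy, either on the sphere or at finite thickness.

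We set $\hbar=2M=1$ and absorb the interaction constant into $\psi$, so that $N=\int|\psi|^2$ measures the coupling. The rotating-frame energy is

$$
\mathcal E_\Omega[\psi]=\int\Big[|\nabla\psi|^2+V|\psi|^2+\tfrac12|\psi|^4+i\Omega\,\psi^*\partial_\phi\psi\Big].\tag{1}
$$

The domain is either the unit sphere with $V=0$, where $\Omega$ is the $\tilde\Omega$ of Ref. [4], or a shell $0<R_1<r<R_2$. In a shell, $V(r)$ is any smooth potential and the walls are of Dirichlet or Neumann type. Write $\sigma=\sin\theta$ and $s=r\sigma$. The polar vortex is $\psi_1=fe^{i\phi}$, where $f$ is the unique positive solution [9,10] of

$$
-\Delta f+s^{-2}f+Vf+f^3=\mu f .\tag{2}
$$

We call the vortex *stable* if the second variation of $\mathcal G=\mathcal E_\Omega-(\mu-\Omega)N$ is positive except along the global phase. We call it *unstable* if some perturbation at fixed $N$ lowers the energy to second order. The second variation is affine in $\Omega$ and differs from the squared $H^1$ norm by a compact form. The stable speeds therefore form an open interval $(\Omega_-,\Omega_+)$, possibly empty, on which $\psi_1$ is a strict local minimum up to phase. We prove three results.

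1. **Sphere.** For every $N>0$,
$$1<\Omega_-<2,\qquad \Omega_+>4,\tag{3}$$
and none of these constants can be improved.

2. **Shell, any coupling.** For every $V$ and $N>0$, with $f_{\rm eq}(r)$ the amplitude in the equatorial plane, the vortex is
$$\text{unstable for }\ \Omega\le\frac{\int f_{\rm eq}^2\,dr}{\int r^2f_{\rm eq}^2\,dr},\qquad\text{stable for }\ \frac{2}{R_1^2}\le\Omega\le\frac4{R_2^2}.\tag{4}$$
The second range is nonempty when $R_2\le\sqrt2R_1$. For any larger ratio there is a trap and a coupling for which no speed stabilizes the vortex.

3. **Shell, strong coupling.** For bubble-shaped and box-shaped profiles of any thickness, the first bound in Eq. (4) becomes exact. Equations (18) and (19) give the precise statements.

Section II treats the sphere and Sec. III treats three-dimensional shells; supporting estimates are in the Appendixes. Factoring out the vortex and expanding in azimuthal harmonics are standard steps [11–13], and Ref. [9] uses them for trapped gases. The new ingredients are a concavity property of $f$ that holds in every radial trap and a sum-of-squares identity that exploits it.

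## II. The vortex pair on a spherical surface

We keep $r$ and $V$ in Eqs. (5)–(8), since these also hold in a shell. Let $\psi=\psi_1(1+\chi)$, with $\chi$ vanishing near the axis; such perturbations are dense in the energy space. Equation (2) gives

$$
\mathcal G[\psi]-\mathcal G[\psi_1]=\int f^2\Big[|\nabla\chi|^2+\Big(\frac2{s^2}-\Omega\Big){\rm Im}\,\chi^*\partial_\phi\chi+\frac{f^2}2\big(|1+\chi|^2-1\big)^2\Big].\tag{5}
$$

To second order the azimuthal harmonics decouple. The axisymmetric one contributes $\int f^2[|\nabla\chi|^2+2f^2({\rm Re}\,\chi)^2]$, which vanishes only for a global phase. For $k\ge1$, the mode $\chi=D\cos k\phi-iP\sin k\phi$ conserves $N$ to first order. This mode and its copy rotated by $\pi/2k$ each contribute $Q_k/2$, where

$$
Q_k=\int f^2\Big[|\nabla P|^2+|\nabla D|^2+\frac{k^2}{s^2}(P^2+D^2)+2f^2D^2-2k\Big(\frac2{s^2}-\Omega\Big)PD\Big].\tag{6}
$$

If $0\le\Omega s^2\le4$ everywhere, then $|2/s^2-\Omega|\le2/s^2$, and $Q_k>0$ for all $k\ge2$. The difficulty lies in $k=1$, which contains the displacement of the cores.

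We treat each hemisphere separately, using the Mercator coordinate $t\in[0,\infty)$:

$$
\sigma={\rm sech}\,t,\qquad\tau=|\cos\theta|=\tanh t,\qquad T=\tau^2/\sigma^2 .
$$

The area element is $\sigma^2dt\,d\phi$, and primes denote $\partial_t=-\tau\sigma\partial_\sigma$. Define

$$
\eta=\sigma f_\sigma,\qquad \zeta=f-\sigma\eta_\sigma,\qquad w=f^2-\eta^2 .
$$

Appendix A proves that $f$ is increasing and concave in $\sigma$. More precisely, for $0<\sigma<1$,

$$
0<\eta<f,\qquad\zeta\ge f-\eta,\tag{7}
$$

and $f_\sigma>0$ on the equator as well. The definitions give $f'=-\tau\eta$, $\eta'=\tau(\zeta-f)$, and $w'=-2\tau\eta\zeta$. Differentiating Eq. (2) in $\sigma$ gives

$$
\big(-\Delta+V-\mu+3f^2+2s^{-2}\big)f_\sigma=\frac{2(Tf+\zeta)}{r^2\sigma}.\tag{8}
$$

Now substitute $P=n/\sigma$ and $fD=mf_\sigma$ in $Q_1$, and set $r=1$. The terms transform as follows.

- The $P$ terms are $f^2(P'^2+P^2)=f^2n'^2/\sigma^2+2Tf\eta n^2+(f^2\tau n^2/\sigma^2)'$. The total derivative integrates to zero.
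- For the $D$ terms, apply $\int|\nabla(gy)|^2=\int(g^2|\nabla y|^2-y^2g\Delta g)$, first with $g=f$ and then with $g=f_\sigma$. There is no equatorial boundary term, since $\partial_\theta=\tau\partial_\sigma$. Equations (2) and (8) then give $\eta^2m'^2/\sigma^2+2\eta(Tf+\zeta)m^2$.
- The cross term is $(2\kappa-4T)f\eta nm$, with $\kappa=\Omega-2$.

A hemisphere therefore contributes $2\pi F_\kappa$ to $Q_1$, where

$$
F_\kappa=\int_0^\infty\Big\{\frac{f^2n'^2+\eta^2m'^2}{\sigma^2}+2f\eta\big[T(n-m)^2+\kappa nm\big]+2\eta\zeta m^2\Big\}dt.\tag{9}
$$

**Instability at slow rotation.** Take $(n,m)=(1,\tau)$ on both hemispheres. Cutting this pair off smoothly between $t=\ell$ and $t=2\ell$ changes $F_\kappa$ by $o(1)$ as $\ell\to\infty$, because $f$ and $\eta$ are $O(\sigma)$. We use $\tau^2\eta\zeta=\tau^2f\eta+\tau\eta\eta'$ and $\int2\tau\eta\eta'\,dt=-\int\sigma^2\eta^2dt$. The gradient term then cancels, leaving

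$$
F_\kappa[1,\tau]=\int_0^\infty(-f^2)'\Big[\kappa+2-\frac2{1+\tau}\Big]dt<(\kappa+1)f_{\rm eq}^2.\tag{10}
$$

The pair is thus unstable for all $\Omega\le1$, whatever the coupling.

**Stability for $2\le\Omega\le4$.** Put $d=n-m$. Add to the integrand of Eq. (9) the derivative of

$$
W=\eta^2\tau d^2/\sigma^2+w\tau n^2,
$$

which vanishes at both ends of the interval. Since $(\tau/\sigma^2)'=1+2T$,

$$
W'=2T\eta(\zeta-f)d^2+\eta^2\big[(1+2T)d^2+2\tau dd'/\sigma^2\big]-2\tau^2\eta\zeta n^2+w\big(\sigma^2n^2+2\tau nn'\big).
$$

Writing $f^2n'^2=(\eta^2+w)n'^2$ and completing squares gives the identity

$$
\begin{aligned}
F_\kappa=\int_0^\infty\Big\{&\frac{\eta^2}{\sigma^2}\big[(n'+\tau d)^2+(m'-\tau d)^2\big]+\frac{w}{\sigma^2}(n'+\tau\sigma^2n)^2\\
&+\eta^2d^2+w\sigma^4n^2+\frac{2\eta\zeta}{\sigma^2}(m-\tau^2n)^2+2\kappa f\eta nm\Big\}dt.
\end{aligned}\tag{11}
$$

Drop the first line, use Eq. (7), and set $q=\eta/f\in(0,1)$. Then $F_\kappa\ge\int f^2\mathcal R_\kappa\,dt$, with

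$$
\mathcal R_\kappa=q^2d^2+(1-q^2)\sigma^4n^2+\frac{2q(1-q)}{\sigma^2}(m-\tau^2n)^2+2\kappa qnm.\tag{12}
$$

The form $\mathcal R_0$ is clearly positive definite. For $\kappa=2$, let $v=\tau^2n-m$, so that $d=\sigma^2n+v$. Then

$$
\mathcal R_2=(\sigma^4+4q\tau^2)n^2-2q(2-q\sigma^2)nv+q\Big[q+\frac{2(1-q)}{\sigma^2}\Big]v^2 .
$$

Using $\sigma^4\ge1-2\tau^2$ and $T\ge\tau^2$, its determinant satisfies

$$
q(1-q)\big[q(1+q)\sigma^4+2\sigma^2+8qT-4q\big]\ \ge\ q(1-q)\big[\sigma^2(1-q)(2-q)+\tau^2q(3-q)\big]>0 .\tag{13}
$$

Since $\mathcal R_\kappa$ is affine in $\kappa$, it is positive definite throughout $0\le\kappa\le2$. By Fatou's lemma, the bound on $Q_1$ by $\mathcal R_\kappa$ extends from the dense class to all finite-energy perturbations. Hence $Q_1>0$ for $2\le\Omega\le4$, and Eq. (3) follows.

The constants are attained in limits. As $N\to0$, the second variations along $Y_0^0$ and $Y_2^2$ tend to $\Omega-2$ and $4-\Omega$, so $\Omega_-\to2$ and $\Omega_+\to4$. As $N\to\infty$, Sec. III shows that $\Omega_-\to1$ and $\Omega_+\to\infty$.

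The point-vortex value of Refs. [5,6] is therefore a strict lower bound for cores of any size. In particular, the threshold $1/2$ of Ref. [4] does not occur at any coupling. There is also a dynamical consequence. The GP flow conserves $\mathcal G$ for every $\Omega$, so choosing $\Omega=3$ gives a Lyapunov function. Even without rotation, a solution that starts near the polar pair stays near it, up to phase, for all time. This establishes, at the nonlinear level and for every $N$, the stability observed in Ref. [8].

## III. Three-dimensional shells

The substitution of Sec. II applies unchanged in a shell. Equations (7) and (8) hold at each radius, and the wall terms vanish because $f$ and $f_\sigma$ obey the same boundary condition. A hemisphere contributes

$$
2\pi\int_{R_1}^{R_2}dr\Big[r^2\int_0^\infty\big(f^2n_r^2+\eta^2m_r^2\big)dt+F_{\Omega r^2-2}\Big]\tag{14}
$$

to $Q_1$, with $F$ evaluated on the sphere of radius $r$. This is an exact version of the layer decomposition of Ref. [4]. Its first term, the coupling between layers, is nonnegative.

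For $(n,m)=(1,\tau)$ the first term vanishes. Equation (10) bounds the second strictly by $(\Omega r^2-1)f_{\rm eq}^2$, which proves the first half of Eq. (4). If instead $2/R_1^2\le\Omega\le4/R_2^2$, every layer has $0\le\kappa\le2$ and $\Omega s^2\le4$. All the $Q_k$ are then positive, which proves the second half.

**The ratio $\sqrt2$ is optimal.** Suppose $R_2>\sqrt2R_1$, and take Dirichlet walls. Choose interior radii $r_1,r_2$, symmetric about the midpoint, with $r_2^2>2r_1^2$. Let $V=-2/r^2+A\,v(r)$, where $v\ge0$ is a symmetric double well vanishing only at $r_1$ and $r_2$. Let $E_l$ be the lowest one-body level with angular momentum $l$.

For $l=1$ the reduced radial problem is $-\partial_r^2+Av$. Its ground state is symmetric and concentrates at the two wells as $A\to\infty$. Cutting it off smoothly gives a trial state in each well with energy $E_1+o(1)$. Using the inner state for $l=0$ and the outer state for $l=2$ gives

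$$
E_0-E_1\le-2/r_1^2+o(1),\qquad E_2-E_1\le4/r_2^2+o(1).\tag{15}
$$

Fix $A$ large enough that $E_0+E_2-2E_1<0$. Consider the normalized one-body ground states with $l=0$ and with $l=L_z=2$. The sum of the second variations along them is independent of $\Omega$ and tends to $E_0+E_2-2E_1$ as $N\to0$. At weak coupling, one of the two is therefore negative at every speed.

**Strong coupling.** Write $\mu-V=\lambda U(r)$, with the shell fixed and $\lambda\to\infty$. We consider two kinds of profile.

- *Bubble.* $U$ has a single maximum and $U_r\neq0$ elsewhere. It is positive exactly on an interval $(r_1,r_2)$ with $R_1<r_1<r_2<R_2$, and the walls are of either type. This includes the bubble potential of Ref. [14], with walls placed in the classically forbidden region.
- *Box.* $U>0$ on $[R_1,R_2]$, and the walls are of Neumann type.

Let $\rho(r)$ be the density of the vortex-free state at the same $\mu$. Define $\Gamma=\frac12\ln\lambda$, which is $\ln(R_2/\xi)+O(1)$ for healing length $\xi$, and

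$$
\Omega_*=\frac{\int\rho\,dr}{\int r^2\rho\,dr},\qquad J(r)=\int_{R_1}^r\rho\,(1-\Omega_*x^2)\,dx,\tag{16}
$$

$$
B=\frac{\int J^2/(r^2\rho)\,dr}{\int r^2\rho\,dr}>0 .\tag{17}
$$

We show that $\Omega_+\to\infty$ in both cases, and that, with $U_+=\max(U,0)$,

$$
\text{bubble:}\qquad\Omega_-\to\frac{\int U_+\,dr}{\int r^2U_+\,dr},\tag{18}
$$

$$
\text{box:}\qquad\Omega_-=\Omega_*+\frac B\Gamma+O\Big(\frac{\ln\Gamma}{\Gamma^2}\Big).\tag{19}
$$

Fix a range $0\le\Omega\le\Omega_{\max}$. Appendix B shows that $Q_k>0$ on this range for all $k\ge2$ once $\lambda$ is large. It also proves the following bound on a single layer. Let $\epsilon$ be small, suppose $\sigma(t_1)^2\le\epsilon$, and suppose $(1-\epsilon)\rho\le f^2\le\rho$ for $\sigma\ge\sigma(t_1)/2$. Then

$$
F_\kappa\ge\rho\,(1+\kappa-C\epsilon)\,n(t_1)^2,\tag{20}
$$

where $C$ depends only on a bound for $|\kappa|$.

Suppose these conditions hold at every radius for all $t_1$ in an interval $I$ of length $L$. Averaging Eq. (20) over $I$ shows that expression (14) is at least

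$$
\frac{2\pi}L\int_Idt\int\rho\,\big[(1-\epsilon)Lr^2n_r^2+(\Omega r^2-1-C\epsilon)n^2\big]dr .
$$

Hence $Q_1\ge0$ whenever

$$
\Omega\ge\Lambda\big((1-\epsilon)L\big)+\frac{C\epsilon}{R_1^2},\qquad\Lambda(L)=\sup_{n(r)}\frac{\int\rho\,(n^2-Lr^2n_r^2)\,dr}{\int r^2\rho\,n^2\,dr}.\tag{21}
$$

Positivity is strict in the interior of this range of speeds. Indeed, $Q_1$ is affine in $\Omega$, so a null vector there would be null at all nearby speeds. Subtracting two of its Euler-Lagrange equations gives $P=D=0$.

Since $J$ vanishes at both walls, integration by parts gives

$$
\Lambda(L)-\Omega_*=\sup_n\frac{-\int(2Jnn_r+Lr^2\rho n_r^2)\,dr}{\int r^2\rho n^2dr}\le\frac1L\sup_n\frac{\int J^2n^2/(r^2\rho)\,dr}{\int r^2\rho n^2dr}.\tag{22}
$$

For a *bubble*, Appendix B shows that $\rho$ has a single maximum, so $|J|\le C\rho$ and $\Lambda(L)\le\Omega_*+C/L$. It also shows that $f^2/\rho\to1$ uniformly away from the axis. We may therefore fix $\epsilon$ arbitrarily small and $L$ arbitrarily large before letting $\lambda\to\infty$. This gives $\Omega_-\le\Omega_*+o(1)$, and Eq. (4) gives the opposite inequality. Since $\rho/\lambda\to U_+$, Eq. (18) follows.

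For a *box*, $\rho/\lambda$ is bounded above and below. At the maximizer in Eq. (22) the numerator is nonnegative, as the choice $n=1$ shows. Thus $\|n_r\|\le C\|n\|/L$, and $n$ is constant up to relative errors $O(1/L)$. Completing the square as in Eq. (22), and testing with the solution of $n_r=-Jn/(Lr^2\rho)$, we obtain

$$
\Lambda(L)=\Omega_*+B/L+O(L^{-2}).\tag{23}
$$

Appendix B provides constants $a,b$ of order $\lambda^{-1/2}$ such that

$$
\rho\,\frac{\sigma^2}{\sigma^2+a^2}\le f^2\le\rho\,\frac{\sigma^2}{\sigma^2+b^2}.\tag{24}
$$

Take $\epsilon=\Gamma^{-3}$ and $I=\{t:4a^2/\epsilon\le\sigma^2\le\epsilon\}$. Then $L=\Gamma+O(\ln\Gamma)$, and Eq. (21) gives the upper bound in Eq. (19).

For the lower bound, insert the pair $(n(r),\tau n(r))$ in expression (14). Concavity gives $\eta\le2[f(\sigma)-f(\sigma/2)]\le4\sqrt\rho\,a^2/\sigma^2$. Together with $\eta<f$ and Eq. (24), this yields

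$$\int(f^2+\eta^2)\,dt\le\rho(\Gamma+C),\qquad f_{\rm eq}^2=\rho\,[1+O(1/\lambda)].$$

By Eq. (10), $Q_1$ has a negative direction for $\Omega<\Lambda(\Gamma+C)-O(1/\lambda)$. This completes the proof of Eq. (19).

On the *sphere*, Eqs. (20) and (24) hold with $\rho=\lambda=\mu$. Taking $\epsilon=\sigma(t_1)^2=2a$ gives $\Omega_-=1+O(\mu^{-1/2})$ and $\Omega_+\to\infty$, as used in Sec. II.

As an example, take a parabolic Thomas-Fermi profile with outer radius $R$ and thickness $\delta$. In physical units, Eq. (18) reads

$$
\Omega_-\to\frac{\hbar}{2M}\,\frac1{R^2-R\delta+\frac3{10}\delta^2}.\tag{25}
$$

This is what the layer argument of Ref. [4] gives if it is applied with the point-vortex energy of Refs. [5,6]. That argument is thus asymptotically exact at any thickness. Equation (19) shows that, in a box, bending raises the threshold by a term that decays only logarithmically.

These results also sharpen the contrast with a filled trap, where the corresponding speed grows like $\ln(R/\xi)/R^2$ [15]. In a hollow condensate of fixed shape it has a finite limit.

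## IV. Outlook

Our results concern local stability. They do not locate the speed at which the polar vortex becomes the ground state, which Ref. [4] estimated by comparing energies. For $R_2>\sqrt2R_1$ we have proved a stability window only at strong coupling, and the double-well example shows that a result for all couplings needs a condition on $V$. We have also not derived the bending correction for the bubble profile, and our shells are always enclosed by walls.

Because the second variation is coercive in the window, the local minimum survives small perturbations of the potential that are static in the rotating frame. Finding how much ellipticity or gravitational sag it tolerates would be a useful next step for experiments.

## Appendix A: Shape of the vortex

By uniqueness, $f$ is even in $z$. Since $\psi_1$ is smooth, $f$ is a smooth function of $(r,\sigma)$ for $0\le\sigma\le1$, and it is odd in $\sigma$. Equation (2) reads $(\mathcal A+r^{-2}H)f+f^3=0$, with

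$$
\mathcal A=-\partial_r^2-\tfrac2r\partial_r+V-\mu,\qquad H=-(1-\sigma^2)\partial_\sigma^2-(\sigma^{-1}-2\sigma)\partial_\sigma+\sigma^{-2}.
$$

On the sphere, $\mathcal A=-\mu$ and $r=1$. Put $\mathcal M=\mathcal A+r^{-2}H+3f^2$ and $u=f/\sigma-f_\sigma$. Then

$$
\big[\mathcal M+r^{-2}(2\sigma\partial_\sigma+2+\sigma^{-2})\big]f_\sigma=\frac{2f}{r^2\sigma^3},\tag{A1}
$$

$$
\big[\mathcal M+r^{-2}(2\sigma\partial_\sigma+2+3\sigma^{-2})\big]u=\frac{2f^3}\sigma,\tag{A2}
$$

$$
\big[\mathcal M+r^{-2}(4\sigma\partial_\sigma+6+2\sigma^{-2})\big]f_{\sigma\sigma}=-\frac{6u}{r^2\sigma^3}-6ff_\sigma^2.\tag{A3}
$$

Equations (A1) and (A3) are the first two $\sigma$ derivatives of Eq. (2), and Eq. (A1) is a rearrangement of Eq. (8). Equation (A2) follows on dividing Eq. (2) by $\sigma$ and subtracting Eq. (A1).

The extra first-order terms can be removed using

$$
H(\tau y)=\tau(H+2\sigma\partial_\sigma+2)y,\qquad H(\tau^2y)=\tau^2(H+4\sigma\partial_\sigma+6-2\tau^{-2})y .
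$$

On $z>0$, the functions $\tau f_\sigma$, $\tau u$, and $\tau^2f_{\sigma\sigma}$ therefore solve equations with operator $\mathcal M+Y$, where $Y=s^{-2}$, $3s^{-2}$, and $2s^{-2}+2z^{-2}$, respectively. Their sources have the same signs as in Eqs. (A1)–(A3). All three functions vanish on the equator and obey the wall condition.

The operator $\mathcal M-2f^2$ is nonnegative, because $f$ is a positive zero mode of it. Multiply each equation by the part of its solution whose sign is opposite to the source, and integrate. Positivity of $\mathcal M+Y$ forces that part to vanish. These test functions are admissible at the axis: $u=O(\sigma^2)$, $f_{\sigma\sigma}=O(\sigma)$, and the negative part of $f_\sigma$ is at most $|u|$. We obtain $f_\sigma\ge0$ and $u\ge0$, and then Eq. (A3) gives $f_{\sigma\sigma}\le0$.

Finally, suppose $f_\sigma$ or $u$ vanishes at a point with $0<\sigma\le1$ that is not on a Dirichlet wall. That point is a minimum, so the left side of Eq. (A1) or (A2) is nonpositive there. This includes $\sigma=1$, where the angular derivatives reduce to $3r^{-2}\partial_\sigma$. The right side is positive, which is a contradiction. Since $f-\eta=\sigma u$ and $\zeta=f-\eta-\sigma^2f_{\sigma\sigma}$, Eq. (7) follows.

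## Appendix B: Estimates at strong coupling

### 1. Density profile

We use the comparison principle for Eq. (2) [10]: a nonnegative subsolution lies below $f$, and a positive supersolution lies above it. In particular, $f^2\le\rho$. For $h_a=\sigma/\sqrt{\sigma^2+a^2}$,

$$
\frac{Hh_a}{h_a}=\frac{1+2a^2+3\tau^2(1-h_a^2)}{\sigma^2+a^2}.
$$

Let $\mathcal L=-(r^2\rho)^{-1}\partial_r\,r^2\rho\,\partial_r$. For a positive radial function $j$, the function $\sqrt\rho\,j\,h_a$ is a subsolution if

$$
\frac{\mathcal Lj}{j}+\frac{Hh_a}{r^2h_a}\le\rho\,(1-j^2h_a^2),\tag{B1}
$$

and a supersolution if the inequality is reversed.

For a box or the sphere, take $j=1$. The choices $4/a^2=\min r^2\rho-2$ and $1/b^2=\max r^2\rho$ give Eq. (24).

For a bubble, we use the standard Thomas-Fermi limit, $\rho/\lambda\to U_+$ uniformly. The radial equation gives $\rho\ge\lambda U$ at an interior local minimum of $\rho$, and $\rho\le\lambda U$ at a local maximum, including one on a Neumann wall. A minimum between two higher maxima would contradict the shape of $U$. Thus $\rho$ increases and then decreases.

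For small $\gamma>0$, call $[r_1+\gamma,r_2-\gamma]$ the bulk and the two remaining intervals the edges. For large $\lambda$, the density is monotone on each edge. At distances greater than $\gamma$ outside $[r_1,r_2]$, the function $y=r\sqrt\rho$ obeys $y_{rr}\ge c_\gamma\lambda y$. At the center of any interval of length $2\gamma$ in that region, $y$ is therefore smaller than its largest end value by a factor $\cosh(\gamma\sqrt{c_\gamma\lambda})$. It follows that the integral of $\rho$ from any edge point $r$ to the adjacent wall is at most $[4\gamma+o(1)]\rho(r)$.

Define $\vartheta(r)$ by $\mathcal L\vartheta=1$ on the edges and $\mathcal L\vartheta=-c$ in the bulk, with $r^2\rho\,\vartheta_r=0$ at both walls and $\vartheta(R_1)=0$. Here $c\le1$ is the ratio of edge mass to bulk mass. The preceding estimate gives $|\vartheta_r|\le C\gamma$ on the edges. The same bound holds in the bulk, because the two ends of the bulk have comparable densities. Hence $|\vartheta|\le C\gamma$.

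Given small $\epsilon$ and $a$, set $A=(4+2a^2)/(aR_1)^2$ and choose $\gamma$ so that $A|\vartheta|\le\epsilon/2$. Then $j=1-\epsilon-A\vartheta$ satisfies inequality (B1) for large $\lambda$. On the edges, the left side is nonpositive. In the bulk, it is at most $3A$, while the right side grows like $\lambda$. Hence $f\ge(1-2\epsilon)\sqrt\rho\,h_a$. Since $\epsilon$ and $a$ are arbitrary, $f^2/\rho\to1$ uniformly on every set $\sigma\ge\sigma_0>0$.

### 2. Higher harmonics

Let $k\ge2$ and $0\le\Omega\le\Omega_{\max}$. The integrand of Eq. (6) is positive where $\Omega s^2\le4$. We need only consider directions with $\sigma\ge2/(R_2\sqrt{\Omega_{\max}})$, on which $\rho/2\le f^2\le\rho$ for large $\lambda$. Minimizing pointwise over $P$ bounds the integrand below by

$$
f^2\big[D_r^2+(2f^2-\Omega_{\max}^2R_2^2)D^2\big].
$$

This is positive for a box or the sphere, and in the bulk of a bubble. For the edges, use

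$$\int r^2\rho D_r^2\,dr\ge\int r^2\rho D^2\,\frac{\mathcal Lj}{j}\,dr,\qquad j=1+A\vartheta\in[\tfrac12,2].$$

Taking $A$ large and then $\gamma$ small supplies an arbitrarily large positive coefficient on the edges. The cost is a bounded negative coefficient in the bulk, which $2f^2$ absorbs. Thus $Q_k>0$ unless $D=0$, and positivity is evident when $D=0$.

### 3. Proof of Eq. (20)

Let $|\kappa|\le K$. Add the derivative of $\eta^2\tau d^2/2\sigma^2$ to the integrand of Eq. (9). Since $\frac12n'^2+m'^2\ge\frac14d'^2$ and $\frac14d'^2+\tau dd'+\frac12(1+\tau^2)d^2\ge0$, we find $F_\kappa\ge\int\mathcal I\,dt$, where

$$
\mathcal I=\frac{f^2n'^2}{2\sigma^2}+f\eta\,(Td^2+2\kappa nm)+\eta\zeta\,(2m^2+Td^2).
$$

*The region $t\le t_1$.* Concavity gives $\eta\le2[f(\sigma)-f(\sigma/2)]\le2\epsilon\sqrt\rho$, so $\zeta\ge f/2$. Minimizing over $m$ gives

$$\mathcal I\ge\frac{f^2n'^2}{2\sigma^2}-K^2f\eta n^2 .$$

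Also $\int_0^{t_1}f\eta\,dt\le C\epsilon\rho$; use the bound on $\eta$ for $t\le1$ and $2\tau f\eta=-(f^2)'$ for $t\ge1$. Because $\int\sigma^2dt\le1$, we have $n(t)^2\le2n(t_1)^2+2\int_0^{t_1}n'^2\sigma^{-2}dt$. For small $\epsilon$ the gradient term absorbs the last integral, so

$$
\int_0^{t_1}\mathcal I\,dt\ge-C\epsilon\rho\,n(t_1)^2.\tag{B2}
$$

*The region $t\ge t_1$.* Minimizing over $m$ gives

$$
Td^2+2\kappa nm\ge(2\kappa-K^2/T)\,n^2,\qquad2m^2+Td^2\ge2(1-2\sigma^2)\,n^2.
$$

Set $c=2(K+2)^2$ and $g=(1-2\sigma^2)w+(\kappa-c\sigma^2)f^2$. For small $\epsilon$ we have $|g|\le(K+2)f^2$. Using $f^2n'^2/2\sigma^2+2gnn'\ge-2\sigma^2g^2n^2/f^2$, we obtain

$$
\begin{aligned}
\mathcal I+(gn^2)'\ge n^2\Big\{&2(1-\tau)(1-2\sigma^2)\eta\zeta+\big[2\kappa(1-\tau)-K^2/T+2c\tau\sigma^2\big]f\eta\\
&+4\tau\sigma^2w+2\sigma^2\big[c\tau-(K+2)^2\big]f^2\Big\}.
\end{aligned}
$$

Every term is nonnegative, since $\tau\ge1/2$, $1-\tau\le\sigma^2$, and $1/T\le2\sigma^2$. Therefore

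$$
\int_{t_1}^\infty\mathcal I\,dt\ge g(t_1)\,n(t_1)^2=\rho\,[1+\kappa+O(\epsilon)]\,n(t_1)^2 .
$$

Adding Eq. (B2) proves Eq. (20).
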